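# Self-Tuned Probabilistic Utility: Portfolio Selection with an Optimal Oracle Guarantee

Claude

*Autonomous unpublished manuscript*

## Abstract

The probabilistic utility portfolio of Rossi, Tavoni, Cocco and Marschinski depends on a temperature and a prior strength that its theory leaves undetermined. We show that the data can set both at almost no cost. For J assets and N Gaussian observations, one quadratic programme combines any M such portfolios. Its expected mean-variance utility is within O(log M log J/N) of the best of them, whatever the true mean. The general bounds previously available for nonlinear rules carry √J in place of log J. We determine the exact order of the remainder for posterior-averaged rules, and prove that without the averaging a power of J is unavoidable. We then treat an unknown covariance matrix and, with a leading constant arbitrarily close to one, non-Gaussian returns. All results are theoretical.

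## Introduction

Maximisation of expected utility (MEU) at estimated parameters transfers estimation noise to the portfolio weights. Rossi, Tavoni, Cocco and Marschinski [1] proposed the probabilistic utility (PU) portfolio as a remedy. They draw the parameters from their posterior, draw a portfolio with density proportional to exp(ν × utility), and recommend the average. They set ν = N and found numerically that PU lies closer to the true optimum than MEU. They gave no finite-sample guarantee, and left open how to choose ν and the strength of the prior.

The question is still current: Lamoureux [2] selects the temperature of a related portfolio by an elbow criterion. Guarantees come from the statistical literature on aggregation. There one seeks a rule whose loss exceeds that of the best of M given rules by a small *price*, measured here in units of the noise variance.

For rules that are affine in the data the optimal price is log M [3, 4, 5]; see [6] for recent extensions. Long-only portfolios, however, are not affine. For Lipschitz rules, Bellec and Zhang [7] obtain a price that is polynomial in M and grows like the square root of a degrees-of-freedom term, which for PU can be of order J. Holding out a fraction s of the data costs (log M)/s, and can inflate the loss of the rules by an amount of order sJ. The best compromise is √(J log M). Stein corrections have also been used to select decision rules in linear optimisation [8] and to tune coordinatewise shrinkage [9].

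Our main objective is to remove the power of J. We prove that posterior-averaged Lipschitz rules, which include the PU portfolios, can be aggregated at a price of order

$$\log M\,\bigl(1+\log_+(J/\log M)\bigr),$$

with leading constant one and no data held out. The resulting portfolio competes with every temperature and prior strength at once. The optimisation step is the Q-aggregation of [5, 10], driven by Stein's unbiased estimate [11]. What is new is the deviation bound that makes it work for nonlinear rules.

Two lower bounds complete the picture. The price above is optimal, so the affine rate log M does not survive. For Lipschitz rules that are not averaged, no polylogarithmic price is possible.

Section 1 defines the method and Section 2 gives the deviation bound. Section 3 explains how the inputs are computed. The results are in Section 4 and final remarks in Section 5. Proofs are collected in the appendices.

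## 1. The Self-Tuned Portfolio Approach

We begin with an example, then identify the property of PU on which everything rests, and finally define the new portfolio.

Returns $r_1,\dots,r_N$ are independent $\mathcal N(m,\Omega)$ vectors with sample mean $\bar r$. The positive definite matrix $\Omega$ is known until Section 4.3. Portfolios $\alpha$ lie in the simplex $\Delta\subset\mathbb R^J$, $J\ge2$. With $\|\alpha\|_\Omega^2=\alpha^T\Omega\alpha$ and $\lambda>0$, utility and regret are

$$U(\alpha)=\alpha\cdot m-\tfrac\lambda2\|\alpha\|_\Omega^2,\qquad \rho(\alpha)=U(\alpha^*)-U(\alpha),$$

where $\alpha^*$ is the true optimum. We have $\rho(\alpha)\ge\frac\lambda2\|\alpha-\alpha^*\|_\Omega^2$, with equality if $\alpha^*$ has no zero weight. Regret therefore also controls the distance from the true portfolio, which is the kind of criterion used in [1].

### A simplified example

Suppose that equal weights are optimal. PU with $\nu=0$ then has no regret. For large N the sign constraints cease to matter, and both MEU and flat-prior PU with $\nu=N$ satisfy

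$$N\,E\rho\to\frac{J-1}{2\lambda}\tag{1}$$

(Appendix C). If any other portfolio is optimal, $\nu=0$ is not even consistent. The right temperature thus depends on the unknown mean.

Theorem 1 below, applied to the two choices $\nu=0$ and $\nu=N$, gives a portfolio that is never worse than either by more than $O(\log J/\lambda N)$. In this example it improves on both MEU and the prescription of [1] by a factor of order at least $J/\log J$.

### 1.1 Probabilistic Utility as an Averaged Rule

For a view $\chi$ held with strength $\kappa\ge0$, draw

$$m'\sim\mathcal N\Big(\frac{\bar r+\kappa\chi}{1+\kappa},\frac{\Omega}{N(1+\kappa)}\Big),\qquad p(\alpha'|m')\propto e^{\nu(\alpha'\cdot m'-\frac\lambda2\|\alpha'\|_\Omega^2)}\ \text{ on }\Delta.\tag{2}$$

The PU portfolio is $\alpha_{\nu,\kappa}=E[\alpha'|\bar r]$. For $\nu=\infty$ we take $\alpha'$ to be the maximiser. With $\kappa=0$ this is the known-covariance form of Michaud's resampled portfolio [12].

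It is convenient to standardise:

$$X=\sqrt N\,\Omega^{-1/2}\bar r=\mu+\xi,\qquad \xi\sim\mathcal N(0,I),\qquad w=\lambda\sqrt N\,\Omega^{1/2}\alpha\in K,$$

where $K$ is the image of $\Delta$. Then

$$U(\alpha)=\frac{|\mu|^2-|w-\mu|^2}{2\lambda N}.\tag{3}$$

A rule is now a map $f:\mathbb R^J\to K$ with loss $|f(X)-\mu|^2$. MEU is the Euclidean projection $\Pi$ onto $K$. Write $P_tf(x)=Ef(x+\sqrt t\,Z)$, with $Z$ standard Gaussian.

**Definition.** For $0<t\le1$, a rule is *$t$-averaged* if it equals $P_tf_0$ for some 1-Lipschitz map $f_0:\mathbb R^J\to K$.

Every PU portfolio is 1-averaged. To see this, put $\beta=\nu/(\lambda N)$ and let $G_\beta(y)$ be the mean of the density on $K$ proportional to $e^{\beta(w\cdot y-|w|^2/2)}$. The Brascamp–Lieb inequality [13] gives $\nabla G_\beta=\beta\,\mathrm{Cov}(w)\preceq I$. The maps $G_0$ and $G_\infty=\Pi$ are also 1-Lipschitz. With $\tilde\chi=\sqrt N\Omega^{-1/2}\chi$, PU is

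$$f(x)=E\,G_\beta\Big(\frac{x+\sqrt{1+\kappa}\,Z+\kappa\tilde\chi}{1+\kappa}\Big).\tag{4}$$

This is $P_1$ applied to $P_\kappa$ of a 1-Lipschitz map into $K$, as claimed.

### 1.2 Letting the Data Choose

Let $\alpha_1,\dots,\alpha_M$ be rules, the $j$-th being $t_j$-averaged. By Stein's lemma,

$$\hat U_j=\alpha_j\cdot\bar r-\frac\lambda2\|\alpha_j\|_\Omega^2-\frac1N\mathrm{tr}\Big(\Omega\frac{\partial\alpha_j}{\partial\bar r}\Big)\tag{5}$$

is unbiased for $EU(\alpha_j)$. Define

$$\sigma^2=\max_i\Omega_{ii},\qquad d=\min(J,\lambda^2\sigma^2N),\qquad \ell(v)=1+\log_+(d/v),$$

$$\ell_M=\ell(\log3M),\qquad p_j=\frac{100\,\ell_M}{t_j}\log\frac{3M}{t_j}.$$

The **self-tuned portfolio** is $\hat\alpha=\alpha_\theta=\sum_j\theta_j\alpha_j$, where the probability vector $\theta$ maximises

$$\sum_j\theta_j\Big(\hat U_j-\frac{p_j}{2\lambda N}\Big)+\frac\lambda4\sum_j\theta_j\|\alpha_j-\alpha_\theta\|_\Omega^2.\tag{6}$$

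The last sum equals $\sum_j\theta_j\|\alpha_j\|_\Omega^2-\|\alpha_\theta\|_\Omega^2$. Hence (6) is a concave quadratic programme, and $\hat\alpha$ is unique. If all the rules are PU portfolios, the $p_j$ are equal and drop out, so (6) has no tuning constant.

## 2. An Explicit Deviation Bound

In standardised units, the error made by (5) in comparing two rules with difference $h$ is proportional to

$$T(h)=h(X)\cdot\xi-\mathrm{div}\,h(X).$$

Its variance is $E|h|^2+E\,\mathrm{tr}(\nabla h)^2$ [7]. For a general Lipschitz map the second term can be of order J while the first is small. The next result shows that averaging prevents this.

**Proposition 1.** *Let $h_0:\mathbb R^J\to\mathbb R^J$ be $L$-Lipschitz with $|h_0|^2\le2L^2\lambda^2\sigma^2N$. Let $h=P_th_0$ with $0<t\le1$. For all $\mu$, $\gamma>0$ and $v\ge1$, with probability at least $1-3e^{-v}$,*

$$T(h)\le\gamma|h(X)|^2+\Big(23\gamma L^2+\frac{6.7\,\ell(v)}{\gamma t}\Big)v.\tag{7}$$

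The proof (Appendix A) splits $X$ into two independent Gaussian vectors, as in the coupled bootstrap and data fission [14, 15]. Here the split occurs only in the analysis. Averaging allows us to devote a fraction of order $t/\ell(v)$ of the information to validation, while the mean square of $h$ changes by a bounded factor.

## 3. Numerical Integration

The Markov chain of [1] already produces the pairs $(m',\alpha')$ of (2), and nothing more is needed. Differentiating the Gaussian density in (2) gives

$$\frac1N\mathrm{tr}\Big(\Omega\frac{\partial\alpha_{\nu,\kappa}}{\partial\bar r}\Big)=\mathrm{tr}\,\mathrm{Cov}(m',\alpha'\,|\,\bar r).$$

The procedure is as follows.

**Step 1.** For each candidate $(\nu,\kappa)$, sample $(m',\alpha')$.

**Step 2.** Record the mean of $\alpha'$ and the trace of its covariance with $m'$. These determine $\alpha_j$ and $\hat U_j$.

**Step 3.** Solve (6).

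The theorems below treat these integrals as exact.

## 4. Results

From now on $c$ and $C$ denote positive universal constants.

### 4.1 Comparison with the Best Rule

**Theorem 1.** *For every $m$, $N$ and $J$,*

$$E\rho(\hat\alpha)\le\min_k\Big\{E\rho(\alpha_k)+\frac{150\,\ell_M}{\lambda N\,t_k}\log\frac{3M}{t_k}\Big\}.$$

*In particular, for any $M$ PU portfolios the remainder is $150\,\ell_M\log(3M)/(\lambda N)$.*

Since $d\le\lambda^2\sigma^2N$, the remainder stays bounded as J grows with $N$, $M$, $\lambda$ and $\sigma$ fixed. It also holds uniformly in the true mean. Discretisation extends the comparison to all parameter values, and to MEU itself.

**Corollary 1.** *Let $B\ge1$ be a known bound on $\lambda\sigma$, $\|m\|_{\Omega^{-1}}$ and $\|\chi\|_{\Omega^{-1}}$. Put $\Gamma=B\sqrt N+\sqrt J$ and $\Lambda=(1+\log_+d)\log\Gamma$. There is an explicit list of at most $C\Gamma^{12}$ rules for which both of the following hold:*

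$$E\rho(\hat\alpha)\le\inf_{0\le\nu\le\infty,\ \kappa\ge0}E\rho(\alpha_{\nu,\kappa})+\frac{C\Lambda}{\lambda N},\tag{8}$$

$$E\rho(\hat\alpha)\le E\rho(\alpha_{\rm MEU})+\frac{C(\sqrt{J\Lambda}+\Lambda)}{\lambda N}.\tag{9}$$

The infimum in (8) is taken at the true $m$. No formula for $\nu(N)$ and $\kappa$, even one that knows $m$, can therefore beat $\hat\alpha$ by more than two logarithms over $\lambda N$. This answers the question of [1] for mean-variance utility. Against MEU, the possible loss is of order $\sqrt J/\lambda N$ up to logarithms, while by (1) the possible gain is of order $J/\lambda N$.

### 4.2 Optimality of the Remainder

For a list of rules, define its price as

$$\mathcal P=2\lambda N\,\inf_{\tilde\alpha}\,\sup_m\big[E\rho(\tilde\alpha)-\min_kE\rho(\alpha_k)\big],$$

where $\tilde\alpha$ ranges over all portfolio-valued functions of the data.

**Theorem 2.** *Fix $\Omega$ and $\lambda$.*

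*(a) Let $1\le q\le J-1$. For all large $N$ there are $M=2^q$ rules, each 1-averaged, with*

$$\mathcal P\ge\frac q{60}\log\Big(2\Big\lfloor\frac{J-1}q\Big\rfloor\Big).$$

*(b) Let $J\ge C$. For all large $N$ there are at most $\sqrt J$ rules, each 1-Lipschitz, with $\mathcal P\ge cJ^{1/16}$.*

Part (a) matches Theorem 1 up to a constant factor. Even for two rules the worst-case price is of order $\log J$. Part (b) shows that the averaging hypothesis cannot be dropped. Table 1 summarises the position.

**Table 1.** Worst-case price of aggregation, up to constants, for $2\le M\le 2^{J-1}$ and large N.

| Rules | Upper bound | Lower bound |
|---|---|---|
| Affine, unconstrained | $\log M$ [5] | $\log M$, for $M\le J$ [5] |
| Lipschitz | polynomial in $M$ and $J$ [7] | $J^{1/16}$ at $M\le\sqrt J$ (Theorem 2b) |
| 1-averaged | $\log M\log\frac{2J}{\log M}$ (Theorem 1) | the same (Theorem 2a) |

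### 4.3 Unknown Covariance

The sample provides $N-1$ orthonormal contrasts, which are independent $\mathcal N(0,\Omega)$ vectors and are independent of $\bar r$. Let $\Omega_0$ and $\hat\Omega$ be the empirical covariances of two halves of them. If $N\ge C(J+v)$, then

$$\Omega/2\preceq\Omega_0\preceq2\Omega\tag{10}$$

with probability at least $1-2e^{-v}$ [16]. We condition on $\Omega_0$. Any other independent estimate satisfying (10) would serve equally well.

**Theorem 3.** *Assume (10). Let $n\hat\Omega$ be Wishart$(n,\Omega)$ and independent of $\bar r$, with $n\ge\max(J,N/3)$. Build $M$ PU portfolios with $\Omega_0$ in place of $\Omega$ in (2). Use $\hat\Omega$ in (5) and (6), with $p_j=0$. For $1\le v\le n/400$, with probability at least $1-7M^2e^{-v}$,*

$$\rho(\hat\alpha)\le\min_k\rho(\alpha_k)+\frac{C\,(\ell(v)+\lambda^2\sigma^2)\,v}{\lambda N}.$$

The leading constant is still one, and every observation is used for the mean.

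### 4.4 Arbitrary Return Distributions

In the Gaussian model with N even, the mean of half the sample has conditional law $\mathcal N(\bar r,\Omega/N)$ given $\bar r$. This is the flat-prior posterior. Averaging over half-samples, known as subsample bagging, is thus a model-free counterpart of the posterior average.

Let the $r_i$ be i.i.d. from any law with $|\alpha\cdot r|\le b$ for all $\alpha\in\Delta$. Let $U(\alpha)=Eu(\alpha\cdot r)$, where on $[-b,b]$

$$0<c_1\le-u''\le c_2,\qquad |u'|\le c_3.$$

This covers exponential and quadratic utility, and also logarithmic and power utility of $1+\alpha\cdot r$ when $b<1$.

Put $n=\lfloor N/2\rfloor$. Let $a_1,\dots,a_M$ be arbitrary symmetric measurable rules based on $n$ observations. The complete algorithm of [1], with its inverse Wishart posterior and downside utility, is an admissible choice. Write $\bar a_j^{(q)}$ for the average of $a_j$ over all $n$-subsets of the first $q$ observations.

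**Theorem 4.** *For $N\ge2$ and $0<\varepsilon\le1$, the portfolio $\tilde\alpha$ constructed in Appendix E satisfies*

$$E\rho(\tilde\alpha)\le\Big(1+\varepsilon\frac{c_2}{c_1}\Big)\min_kE\rho\big(\bar a_k^{(N)}\big)+\frac{c_2b^2}N+\frac{3c_3^2}{c_1}\,\frac{\log M\log N}{\varepsilon N}.$$

The number of assets does not appear. Standard hold-out inequalities, such as those in [17], compare with rules trained on a reduced sample. Here the benchmark uses all N observations, and no stability is assumed. That bagging itself creates stability was shown in [18]; we need instead a multiplicative comparison of variances.

## 5. Conclusion and final remarks

The posterior average in PU was introduced to account for parameter uncertainty. We have shown that it also makes the method almost free to tune. The self-tuned portfolio matches the best temperature and prior strength up to logarithmic terms. For finite lists of averaged rules, its remainder has the best possible order.

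Several limits should be kept in mind. The numerical constants are not optimised, and are too large to be informative for the eight assets studied in [1]. Performance is measured by mean-variance or smooth strongly concave utility, and not by the kinked target utility used there. Theorem 2(a) concerns the whole class of averaged rules, so the two-parameter PU family might admit a smaller price. It also remains open whether the leading constant in Theorem 4 can be made exactly one with a polylogarithmic price.

## Appendix A. Proof of Proposition 1

Put $\vartheta=1/\ell(v)\in(0,1]$ and define $s\in(0,t]$ by $1+s=(1+t)^\vartheta$. Since $s\ge\vartheta t\log2$,

$$\tau:=1+1/s\le(1+1/\log2)\,\ell(v)/t.\tag{A1}$$

Let $g=P_{t-s}h_0$, so that $h=P_sg$. Let $D(x)=E|g(x+\sqrt sZ)|^2$.

**Step 1: splitting.** Take $Z$ independent of $X$, and set

$$Y=X+\sqrt sZ,\qquad W=\xi-Z/\sqrt s.$$

These vectors are jointly Gaussian and uncorrelated, hence independent, and $W\sim\mathcal N(0,\tau I)$. Stein's lemma in $Z$ gives $E[g(Y)\cdot W\,|\,X]=T(h)$. By Jensen's inequality, for $\eta>0$,

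$$Ee^{\eta T(h)-\eta^2\tau D(X)/2}\le Ee^{\eta g(Y)\cdot W-\eta^2\tau|g(Y)|^2/2}=1.$$

So, with probability at least $1-e^{-v}$,

$$T(h)\le\eta\tau D(X)/2+v/\eta.\tag{A2}$$

**Step 2: the mean of $D$.** Expand $h_0$ in Hermite polynomials under $\mathcal N(\mu,(1+t)I)$. Let $e_k$ be the squared norm of the component of degree $k$. Mehler's formula gives

$$H^2:=E|h(X)|^2=\sum_{k\ge0}\frac{e_k}{(1+t)^k},\qquad ED(X)=\sum_{k\ge0}\frac{e_k}{(1+t)^{k(1-\vartheta)}}.$$

The sum $\sum_{k\ge1}e_k$ is the variance of $h_0$. It is at most $2L^2J$ by the Poincaré inequality, and at most $\sup|h_0|^2$. Hence it is at most $2L^2d$. By Hölder's inequality,

$$ED-e_0\le(H^2-e_0)^{1-\vartheta}(2L^2v)^\vartheta(d/v)^\vartheta.$$

Now $(d/v)^\vartheta\le e$, and $x^{1-\vartheta}y^\vartheta\le x+y$ for $x,y\ge0$. Therefore

$$ED\le e\,(H^2+2L^2v).\tag{A3}$$

**Step 3: concentration.** Both $\sqrt D$ and $|h|$ are $L$-Lipschitz. The Poincaré inequality gives $H\le E|h(X)|+L$. By Gaussian concentration [19], with probability at least $1-2e^{-v}$,

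$$\sqrt{D(X)}\le\sqrt{ED}+L\sqrt{2v},\qquad H\le|h(X)|+L+L\sqrt{2v}.$$

Combining these with (A3) and $v\ge1$ yields $\sqrt{D(X)}\le\sqrt e\,|h(X)|+7.73L\sqrt v$. Thus

$$D(X)\le2e|h(X)|^2+120L^2v.$$

Insert this in (A2) with $\eta=\gamma/(e\tau)$:

$$T(h)\le\gamma|h(X)|^2+(60/e)\gamma L^2v+e\tau v/\gamma.$$

Together with (A1), this gives (7). ∎

## Appendix B. Proofs of Theorems 1 and 3

### B.1 A deterministic inequality

The argument of this subsection is that of [5, Proposition 3.2], with an estimated metric allowed. Let $f_j$ be the standardised rules evaluated at $X$, and put

$$f_\theta=\sum_j\theta_jf_j,\qquad h_{jk}=f_j-f_k,\qquad L_j=|f_j-\mu|^2.$$

Let $A=\Omega^{-1/2}\hat\Omega\Omega^{-1/2}$, with $A=I$ when $\Omega$ is known, and write $|x|_A^2=x^TAx$. Define

$$S_j^A=|f_j|_A^2-2f_j\cdot X+2\,\mathrm{tr}(A\nabla f_j),$$

$$V^A=\sum_j\theta_j|f_j-f_\theta|_A^2=\frac12\sum_{j,l}\theta_j\theta_l|h_{jl}|_A^2.$$

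Programme (6) minimises $Q(\theta)=\sum_j\theta_j(S_j^A+p_j)-V^A/2$. This is an affine function plus $|f_\theta|_A^2/2$. The value of $Q$ at the $k$-th vertex therefore exceeds its minimum by at least $|f_\theta-f_k|_A^2/2$. We also have

$$\sum_j\theta_j|h_{jk}|_A^2=V^A+|f_\theta-f_k|_A^2,\qquad|f_\theta-\mu|^2=\sum_j\theta_jL_j-V^I.$$

These three facts give, for every $k$,

$$|f_\theta-\mu|^2-L_k\le p_k+V^A-V^I+\sum_j\theta_j\Big[(L_j-L_k)-(S_j^A-S_k^A)-\tfrac12|h_{jk}|_A^2-p_j\Big].\tag{B1}$$

Direct expansion shows that

$$(L_j-L_k)-(S_j^I-S_k^I)=2T(h_{jk}).\tag{B2}$$

### B.2 Proof of Theorem 1

Take $A=I$ and fix $k$. Put $E_j=2T(h_{jk})-|h_{jk}|^2/2$ and $t=\min(t_j,t_k)$. Then $h_{jk}=P_th_0$, where $h_0$ is a difference of two 1-Lipschitz maps into $K$. So $h_0$ is 2-Lipschitz and $|h_0|\le2\lambda\sigma\sqrt N$.

Apply Proposition 1 with $L=2$, $\gamma=1/4$ and $v=\log(3M/t)+y$, where $y\ge0$. Since $\ell(v)\le\ell_M$,

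$$P\big(E_j>\max(p_j,p_k)+100\,\ell_My/t\big)\le te^{-y}/M.$$

Integration gives $E\big(E_j-\max(p_j,p_k)\big)_+\le100\,\ell_M/M$. By (B1) and (B2),

$$|f_\theta-\mu|^2-L_k\le2p_k+\sum_j\big(E_j-\max(p_j,p_k)\big)_+.$$

The expectation of the right side is at most $2p_k+100\,\ell_M\le3p_k$. Dividing by $2\lambda N$, as in (3), proves the theorem. ∎

### B.3 Proof of Theorem 3

Standardise with the true $\Omega$. By (10), the quadratic term in the exponent of the portfolio density has a matrix between $I/2$ and $2I$. The Brascamp–Lieb inequality makes its mean a 2-Lipschitz function of $y$, and this persists at $\nu=\infty$. The Gaussian noise added to $x$ in (4) now has covariance at least $I/2$. Hence each $h=h_{jk}$ is $P_{1/2}$ of a 4-Lipschitz map bounded by $2\lambda\sigma\sqrt N$.

Condition on $X$. For any fixed matrix $F$, the Gaussian chaos inequality [5, Lemma 3.1] gives, with probability at least $1-2e^{-v}$,

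$$|\mathrm{tr}((A-I)F)|\le2\|F\|_{\rm F}\sqrt{v/n}+2\|F\|_{\rm op}\,v/n.$$

We use this twice for each pair.

- With $F=hh^T$ and $v\le n/400$, it gives $\big||h|_A^2-|h|^2\big|\le|h|^2/8$. When this holds for all pairs, $V^A-V^I\le V^I/8\le\frac18\sum_j\theta_j|h_{jk}|^2$.
- With $F=h(f_j+f_k)^T+2\nabla h$, the trace equals $(S_j^A-S_k^A)-(S_j^I-S_k^I)$. We have $|f_j+f_k|\le2\lambda\sigma\sqrt N$, $\|\nabla h\|_{\rm op}\le4$, $J\le n$ and $N\le3n$. Its absolute value is therefore at most

$$14\lambda\sigma\sqrt v\,|h|+32v\le|h|^2/8+(392\lambda^2\sigma^2+32)v.$$

Substituting in (B1) and using (B2),

$$|f_\theta-\mu|^2-L_k\le\max_j\big[2T(h_{jk})-\tfrac3{16}|h_{jk}|^2\big]+(392\lambda^2\sigma^2+32)v.$$

Apply Proposition 1 with $\gamma=3/32$, $L=4$ and $t=1/2$. A union bound over the pairs completes the proof. ∎

## Appendix C. Discretisation and Comparison with MEU

**Proof of (8).** Put $\zeta=1/(1+\kappa)$. Rule (4) averages $G_\beta(y)$ over $y=\zeta X+(1-\zeta)\tilde\chi+\sqrt\zeta Z$. We have $|\mu|\le\Gamma$, $|w|\le\Gamma$ on $K$, and $E|y|\le2\Gamma$. In particular the loss is $4\Gamma$-Lipschitz on $K$. Three estimates control the dependence on the parameters.

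1. Changing $\zeta$ by $\delta$ moves $y$ by at most $2\Gamma\sqrt\delta$ in expected norm.
2. Since $\partial_\beta G_\beta=\mathrm{Cov}(w,\,w\cdot y-|w|^2/2)$, we have $E|\partial_\beta G_\beta(y)|\le3\Gamma^3$.
3. For every $y$, $|G_\beta(y)-\Pi(y)|^2\le J/\beta$.

For the third, apply the divergence theorem on $K$ to $(w-\Pi y)e^{-\beta|w-y|^2/2}$, whose boundary flux is non-negative. This gives $\beta E[(y-w)\cdot(\Pi y-w)]\le J-1$. The projection inequality gives $(y-w)\cdot(\Pi y-w)\ge|\Pi y-w|^2$, and Jensen's inequality finishes the estimate.

Take grids of mesh at most $\Gamma^{-4}$ for $\zeta\in(0,1]$ and $\beta\in[0,\Gamma^4]$, and add $\beta=\infty$. There are at most $C\Gamma^{12}$ points. By the three estimates, every PU rule has expected loss within 20 of that of some grid rule. Theorem 1 now gives (8).

**Proof of (9).** Add the rule $P_t\Pi$ to the list. The function $F(x)=\max_{w\in K}(w\cdot x-|w|^2/2)$ has gradient $\Pi$. Thus $\phi(r)=F(\mu+r\xi)$ has a Lipschitz derivative, with $\phi''\le|\xi|^2$ almost everywhere. Moreover

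$$|\Pi(\mu+r\xi)-\mu|^2=|\mu|^2-2\phi(r)+2r\phi'(r),$$

and the right side has derivative $2r\phi''(r)$. Integrate from $1$ to $\sqrt{1+t}$ and apply Jensen's inequality:

$$E|P_t\Pi(X)-\mu|^2\le E|\Pi(X)-\mu|^2+tJ.$$

Choose $t=\min(1,\sqrt{\Lambda/J})$. Then $\log(3M/t)\le C\log\Gamma$, and Theorem 1 gives (9). ∎

**Proof of (1).** If equal weights are optimal, $\mu$ is the barycentre of $K$ up to a vector orthogonal to $K$. Such a vector changes neither the rules nor the regret, so we drop it. As $N\to\infty$, the set $K-\mu$ increases to a subspace of dimension $J-1$. For $\beta=1/\lambda$ and for $\beta=\infty$, the map $y\mapsto G_\beta(\mu+y)-\mu$ converges to the orthogonal projection onto that subspace. These maps are 1-Lipschitz, so by dominated convergence both expected losses tend to $J-1$. ∎

## Appendix D. Proof of Theorem 2

### D.1 Reduction to a Bayesian problem

Place the origin at the barycentre of $K$, and take $\mu$ in the hyperplane containing $K$. The component of $X$ orthogonal to this hyperplane carries no information, so we work in $\mathbb R^{J-1}$. As $N\to\infty$, $K$ increases to the whole space.

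Any 1-Lipschitz $f_0$ can be replaced by $\Pi\circ f_0$, which maps into $K$ and is again 1-Lipschitz. By dominated convergence, the Bayes risks of $\Pi\circ f_0$ and $P_1(\Pi\circ f_0)$ converge to their unconstrained values. We may therefore ignore the constraint, provided the final inequality is strict.

For any joint prior on $\mu$ and an index $k$, the price is at least

$$E\big|E[\mu|X]-\mu\big|^2-E|f_k(X)-\mu|^2.\tag{D1}$$

The *gain* of a rule will mean the reduction in Bayes risk that it achieves over a stated reference rule. Unused coordinates are set to zero.

### D.2 Averaged rules

Take $q$ independent blocks of $n=\lfloor(J-1)/q\rfloor$ coordinates. Each block has a uniform sign $a=\pm1$, and $k$ is the vector of signs. Gains add over blocks, so we consider one block. Put

$$\omega^2=2\log(2n),\qquad\epsilon=\tfrac12e^{-\omega^2/4},\qquad\text{so that }n\epsilon^2=\tfrac18.$$

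Given $a$, let the $\mu_i$ be i.i.d. with density $1+\frac a2\sin\omega\mu_i$ relative to $\mathcal N(0,1)$. Write $S_i=\sin(\omega X_i/2)$ and $C_i=\cos(\omega X_i/2)$. Let $E_0$ denote expectation under $\mathcal N(0,2I)$. Given $a$, the density of $X$ relative to this law is $\prod_i(1+a\epsilon S_i)$. Tweedie's formula gives

$$E[\mu_i|X,a]=\frac{X_i}2+\frac{a\epsilon\omega}2\,\frac{C_i}{1+a\epsilon S_i}.$$

Define $f_a(X)_i=X_i/2+a\epsilon\omega C_i/2$. This is $P_1$ of the coordinatewise map

$$y\mapsto y/2+(a\epsilon\omega/2)\,e^{\omega^2/8}\cos(\omega y/2).$$

The derivative of this map is bounded by $\frac12+\frac{\omega^2}8e^{-\omega^2/8}<1$, so the rule is 1-averaged. Since $E_0[C_i^2S_i]=0$ and $E_0C_i^2\ge1/2$, its gain over $X/2$ is

$$g=n(\epsilon\omega/2)^2E_0C_1^2\ge\omega^2/64.$$

The gain of $E[\mu|X]$ over $X/2$ is $E_0[|\nabla R|^2/R]$, where $R$ is the average of the two densities. Let $A_i$ and $B_i$ be the half-sum and half-difference of $\prod_{l\ne i}(1\pm\epsilon S_l)$. Then $|B_i|\le A_i$ and

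$$R=A_i+\epsilon S_iB_i\ge(1-\epsilon)A_i,\qquad\partial_iR=(\epsilon\omega/2)C_iB_i.$$

This gain is therefore at most $g\,E_0|B_1|/(1-\epsilon)$. With $x=\epsilon^2E_0S_1^2\le\epsilon^2/2$,

$$E_0B_1^2=\tfrac12\big[(1+x)^{n-1}-(1-x)^{n-1}\big]\le\sinh(1/16).$$

As $\epsilon\le8^{-1/2}$, the gain of $E[\mu|X]$ is at most $0.4g$. Hence (D1) is at least $0.6\,q\omega^2/64>(q/60)\log(2n)$. This proves (a). ∎

### D.3 Lipschitz rules

We use the spiked Wigner model at its critical point, with the second-moment calculation familiar from [20]. Let $n=\lfloor(J-1)^{1/4}\rfloor$. Take $M=n^2$ orthogonal blocks, each a copy of the symmetric $n\times n$ matrices with inner product $\frac n2\mathrm{tr}(AB)$. Their total dimension is at most $n^4$. Standard noise in a block is a GOE matrix $W$ with limiting spectrum $[-2,2]$.

Choose $k$ uniformly. Let $\mu$ equal $ee^T$ in block $k$ and zero elsewhere, with $e$ uniform on $\{\pm n^{-1/2}\}^n$. Gains are measured against the zero rule, and $E_0$ now denotes expectation under pure noise.

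**The posterior mean gains at most 3.** The likelihood ratio $R$ is the average of $M$ block ratios $R_j$, which are independent under pure noise. For an independent copy $e'$, the overlap $e\cdot e'$ takes $n+1$ values. By Hoeffding's inequality, each value $x$ has probability at most $e^{-nx^2/2}$. Hence

$$E_0R_j^2=Ee^{n(e\cdot e')^2/2}\le n+1,\qquad E_0|\nabla R_j|^2\le n(n+1)/2.$$

It follows that $\mathrm{Var}_0R\le1/n$ and $E_0|\nabla R|^2\le1$.

The gain is $E_0[|\nabla R|^2/R]$. The region $R\ge1/2$ contributes at most 2. The region $R<1/2$ has probability at most $4/n$, and $|\nabla R/R|^2=|E[\mu|X]|^2\le n/2$. It therefore contributes at most 1.

**The rule $f_k$ gains a power of $n$.** Put $\eta=n^{-1/2}$, $z=2+i\eta$ and $\psi(x)=\mathrm{Im}(x-z)^{-1}$. Let $f_k$ equal $\psi(X_k)/n$ in block $k$ and zero elsewhere. The resolvent identity shows that $f_k$ is 1-Lipschitz. Its gain is

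$$E\,e^T\psi(X_k)e-\frac1{2n}E\,\mathrm{tr}\,\psi(X_k)^2,\qquad X_k=W+ee^T.\tag{D2}$$

Let $g=e^T(W-z)^{-1}e$, and let $m_{\rm sc}(z)=(-z+\sqrt{z^2-4})/2=-1+\sqrt{i\eta}+O(\eta)$. The isotropic semicircle law [21, Theorem 2.2] implies that for each fixed $\delta>0$ and large $n$, with probability at least $1-n^{-10}$,

$$|g-m_{\rm sc}(z)|\le n^\delta\Big(\sqrt{\frac{\mathrm{Im}\,m_{\rm sc}(z)}{n\eta}}+\frac1{n\eta}\Big).$$

For $\delta<1/8$ the right side is $o(\sqrt\eta)$. On this event, $1+g=(1+o(1))\sqrt{i\eta}$.

The Sherman–Morrison formula gives $e^T(X_k-z)^{-1}e=1-1/(1+g)$. Since $\psi\ge0$, the first term of (D2) is at least $(1+o(1))(2\eta)^{-1/2}$.

For the second term, note that $\psi^2\le\psi/\eta$, and that a rank-one perturbation changes the trace of the resolvent by at most $1/\eta$. Orthogonal invariance and $|g|\le1/\eta$ give

$$E\,\mathrm{tr}\,\psi(W)=nE\,\mathrm{Im}\,g=(1+o(1))\,n\sqrt{\eta/2}.$$

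The second term of (D2) is thus at most $(\frac12+o(1))(2\eta)^{-1/2}$. So (D1) is at least $(2^{-3/2}+o(1))n^{1/4}-3$, which proves (b). ∎

## Appendix E. Proof of Theorem 4

Put

$$\vartheta=\frac{\log(1+\varepsilon)}{\log N}\le1,\qquad s=\lfloor\vartheta(N-n)\rfloor,\qquad q=N-s,\qquad\eta=c_1/c_3^2.$$

We apply the progressive mixture rule [22] to the last $s$ observations. For $i=0,\dots,s$, let $\tilde\alpha_i$ be the average of the $\bar a_j^{(q)}$ with weights proportional to $\exp\big(\eta\sum_{l=1}^iu(\bar a_j^{(q)}\cdot r_{q+l})\big)$. Let $\tilde\alpha$ be the mean of the $\tilde\alpha_i$.

**Aggregation.** The function $e^{\eta u}$ is concave. Introduce a fictitious observation $r_{N+1}$. Jensen's inequality and telescoping give, for every $k$,

$$\sum_{i=0}^su(\tilde\alpha_i\cdot r_{q+i+1})\ge\sum_{i=0}^su(\bar a_k^{(q)}\cdot r_{q+i+1})-\frac{\log M}\eta.$$

Take expectations and use the concavity of $U$. Since $s+1\ge\vartheta N/2$,

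$$E\rho(\tilde\alpha)\le E\rho(\bar a_k^{(q)})+\frac{3c_3^2\log M\log N}{c_1\varepsilon N}.\tag{E1}$$

**Restoring the held-out data.** Let $\|\alpha\|^2=E(\alpha\cdot r)^2$, and let $V_q$ be the variance of $\bar a_k^{(q)}$ in this seminorm. Hoeffding's decomposition [23] provides numbers $e_l\ge0$, independent of $q$, such that

$$V_q=\sum_{l=1}^ne_l\prod_{i=0}^{l-1}\frac{n-i}{q-i},\qquad V_n=\sum_le_l\le b^2.$$

We have $q-i\ge\vartheta(n-i)+(1-\vartheta)(N-i)\ge(n-i)^\vartheta(N-i)^{1-\vartheta}$. Hölder's inequality therefore gives

$$V_q\le V_N^{1-\vartheta}V_n^\vartheta\le N^\vartheta V_N^{1-\vartheta}(b^2/N)^\vartheta\le(1+\varepsilon)(V_N+b^2/N).$$

Given the unordered sample, the conditional mean of $\bar a_k^{(q)}$ is $\bar a_k^{(N)}$. Expanding $U$ about $\bar a_k^{(N)}$, the linear term has mean zero, and so

$$E\rho(\bar a_k^{(q)})-E\rho(\bar a_k^{(N)})\le\frac{c_2}2(V_q-V_N)\le\frac{c_2\varepsilon}2V_N+\frac{c_2b^2}N.$$

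Finally, strong concavity gives $V_N\le E\|\bar a_k^{(N)}-\alpha^*\|^2\le(2/c_1)E\rho(\bar a_k^{(N)})$. Combining these bounds with (E1) proves the theorem. ∎

## References

[1] Rossi P, Tavoni M, Cocco F and Marschinski R 2002 Portfolio selection with probabilistic utility, Bayesian statistics, and Markov chain Monte Carlo, arXiv:cond-mat/0211480

[2] Lamoureux C G 2026 The Gibbs posterior and parametric portfolio choice, arXiv:2603.02455

[3] Leung G and Barron A R 2006 Information theory and mixing least-squares regressions *IEEE Trans. Inform. Theory* **52**

[4] Dalalyan A and Salmon J 2012 Sharp oracle inequalities for aggregation of affine estimators *Ann. Statist.* **40**

[5] Bellec P C 2018 Optimal bounds for aggregation of affine estimators *Ann. Statist.* **46**

[6] Peng J 2026 Optimal rates for aggregation of affine estimators, arXiv:2609.07166

[7] Bellec P C and Zhang C-H 2021 Second-order Stein: SURE for SURE and other applications in high-dimensional inference *Ann. Statist.* **49**

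[8] Gupta V and Rusmevichientong P 2021 Small-data, large-scale linear optimization with uncertain objectives *Management Science* **67**

[9] Ghosh S, Ignatiadis N, Koehler F and Lee A 2025 Stein's unbiased risk estimate and Hyvärinen's score matching, arXiv:2502.20123

[10] Dai D, Rigollet P and Zhang T 2012 Deviation optimal learning using greedy Q-aggregation *Ann. Statist.* **40**

[11] Stein C 1981 Estimation of the mean of a multivariate normal distribution *Ann. Statist.* **9**

[12] Michaud R O 1998 *Efficient Asset Management* (Harvard Business School Press)

[13] Brascamp H J and Lieb E H 1976 On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems *J. Funct. Anal.* **22**

[14] Oliveira N L, Lei J and Tibshirani R J 2024 Unbiased risk estimation in the normal means problem via coupled bootstrap techniques *Electron. J. Statist.* **18**

[15] Leiner J, Duan B, Wasserman L and Ramdas A 2025 Data fission: splitting a single data point *J. Amer. Statist. Assoc.* **120**

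[16] Davidson K R and Szarek S J 2001 Local operator theory, random matrices and Banach spaces, in *Handbook of the Geometry of Banach Spaces* vol 1

[17] Maillard G, Arlot S and Lerasle M 2019 Aggregated hold-out, arXiv:1909.04890

[18] Soloff J A, Barber R F and Willett R 2023 Bagging provides assumption-free stability, arXiv:2301.12600

[19] Boucheron S, Lugosi G and Massart P 2013 *Concentration Inequalities* (Oxford University Press)

[20] Perry A, Wein A S, Bandeira A S and Moitra A 2018 Optimality and sub-optimality of PCA I: spiked random matrix models *Ann. Statist.* **46**

[21] Knowles A and Yin J 2013 The isotropic semicircle law and deformation of Wigner matrices *Comm. Pure Appl. Math.* **66**

[22] Juditsky A, Rigollet P and Tsybakov A B 2008 Learning by mirror averaging *Ann. Statist.* **36**

[23] Hoeffding W 1948 A class of statistics with asymptotically normal distribution *Ann. Math. Statist.* **19**
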